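\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathfrak X}
\newcommand{\cut}{\mathsf C}
\newcommand{\glue}{\bar{\oplus}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[Stretching without Averaging]{Stretching near a Periodic Orbit\\ without Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

The ambient spaces of symplectic field theory contain maps on long cylinders together with their broken limits. In \cite{FH2}, Fish and Hofer construct two local models for this. In the first, the neck converges to a node. In the second, it stretches along the cylinder over a periodic orbit. Their main result, \cite[Theorem 3.20]{FH2}, says that gluing gives the second model the structure of a tame M-polyfold. We give a short proof of this theorem in its original generality. We also prove its supplements \cite[Theorem 3.22, Proposition 3.23]{FH2} and its nodal counterpart \cite[Theorem 2.2]{FH2}.

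The task is to construct local right inverses of the gluing map. For this one has to decide which parametrized orbit cylinder a glued map is close to. Fish and Hofer use a circle-valued average over the middle loop, which involves lifts and a degree condition. They show that this average is sc-smooth. They then compare it with the true asymptotic data, using two linearizations and a composition operator on weighted Sobolev spaces. Their proof occupies Subsections 3.2--3.6 of \cite{FH2} and rests on Propositions 2.8 and 2.17 and Lemma 4.4 of Hofer, Wysocki and Zehnder \cite{HWZ1}. We know of no other proof. Ours uses none of these results, and it is based on three observations.

\begin{itemize}
\item[(1)] A parametrized orbit cylinder is determined by its value at one point. So we evaluate the glued map at one point and project to the cylinder. All nonlinearity then lies in a smooth function of finitely many variables, and Taylor's formula leaves two linear operators to be studied.
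\item[(2)] Sc-smoothness of a family of linear operators can be tested on a dense subspace. Our operators annihilate a given compactly supported map once the neck is long, so a single estimate suffices.
\item[(3)] The distance from the chosen value to the orbit cylinder is continuous, and this gives metrizability. The right inverses do not involve the cut-off function used for gluing, so independence of that function is automatic.
\end{itemize}

Several ingredients are borrowed. The imprinting method, the cutting formula, the interior coretraction $H$, and the use of a Taylor factorization and of Urysohn's theorem come from \cite{FH1,FH2}. Proposition \ref{neck} is a variant of the results of \cite{HWZ1} named above. The mechanism behind it, that the gap between consecutive weights beats the growth of the gluing profile, is due to that paper. Linearity and density are exploited for the shift map in \cite{FW}. Normalizing by the value at the centre of a neck is familiar from classical gluing analysis, for example in \cite{FOOO}.

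Section \ref{S1} contains all of the analysis. Section \ref{S2} treats the {\bf nodal case} and Section \ref{S3} the {\bf periodic orbit case}. The main result is Theorem \ref{main}.

\section{Sc-Smoothness Results}\label{S1}

\subsection{Retractions and Imprintings}\label{imp}
We use the terminology of \cite[Section 2]{FH1} and \cite{HWZ2}. An sc$^0$-map $f$ is {\bf sc$^1$} if, at each point $x$ on level $1$, there is an operator $Df(x)$, bounded on level $0$, with
\[
\norm{f(x+\eta)-f(x)-Df(x)\eta}_0=o(\norm{\eta}_1),
\]
and if $Tf(x,\eta)=(f(x),Df(x)\eta)$ is sc$^0$. It is sc$^{j+1}$ if in addition $Tf$ is sc$^j$.

Let $\tau$ be an sc-smooth retraction, with image $O$, of a relatively open subset of a partial quadrant $C$. Let $d_C(z)$ be the number of corner coordinates which vanish at $z$. Then $\tau$ is {\bf tame} if $d_C\circ\tau=d_C$ and if, at each smooth point $z\in O$, the space $T_zO$ has an sc-complement on which those coordinates vanish.

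We quote three facts from the general theory.
\begin{itemize}
\item Compositions of sc-smooth maps are sc-smooth \cite{HWZ2}.
\item A map which is classically smooth on every level is sc-smooth \cite[Proposition 2.4]{HWZ1}.
\item The degeneracy index of the image of a tame retraction, viewed as an M-polyfold, equals $d_C$; see \cite{HWZ2} or \cite[Section 2.2]{FH1}.
\end{itemize}

Let $V$ be the product of a finite-dimensional manifold, possibly with boundary, and an sc-Hilbert space. Let $\oplus:V\to Y$ be a surjection onto a set, and give $Y$ the quotient topology.

\begin{definition}[\cite{FH1}]
A {\bf coretraction} is a map $K:W\to V$, defined on an open set $W\subset Y$, such that $\oplus\circ K=Id_W$ and $K\circ\oplus$ is sc-smooth on $\oplus^{-1}(W)$. The map $\oplus$ is an {\bf imprinting} if $Y$ is metrizable and is covered by domains of coretractions.
\end{definition}

In \cite{FH2} an imprinting is called an M-polyfold construction by the $\oplus$-method. Here is how it yields charts. A coretraction $K$ is continuous because $K\circ\oplus$ is. Hence it is a homeomorphism, with inverse $\oplus$, onto the image of the sc-smooth retraction $\tau=K\circ\oplus$. Restricting $\tau$ to the sets $G\cap\tau^{-1}(G)$, where $G$ is a coordinate neighborhood in $V$, gives charts. The transition from $K$ to another coretraction $K'$ is a restriction of the sc-smooth map $K'\circ\oplus$.

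So an imprinting defines an M-polyfold structure on $Y$ which depends only on $\oplus$. For this structure $\oplus$ and all coretractions are sc-smooth. Consequently a map $g$ defined on $Y$ is sc-smooth exactly when $g\circ\oplus$ is, and a continuous map $g$ into $W$ is sc-smooth exactly when $K\circ g$ is.

\subsection{Families of Linear Operators}

\begin{lemma}\label{linear}
Let $F,G$ be sc-Banach spaces, and let $\mathcal D\subset F_\infty$ be a subspace which is dense in every level. Let $L_p:F_0\to G_0$ be bounded linear operators, where $p$ varies in a finite-dimensional manifold $P$, possibly with boundary. Assume the following.
\begin{itemize}
\item[(a)] For $h\in\mathcal D$ the map $p\mapsto L_ph$ is smooth into every $G_m$.
\item[(b)] In local coordinates on $P$, for every $m$ and every multi-index $\alpha$,
\[
\norm{\partial_p^\alpha L_ph}_m\le \mathrm{const}\cdot\norm{h}_{m+|\alpha|}\qquad (h\in\mathcal D),
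\]
with a constant which is locally uniform in $p$.
\end{itemize}
Then $L:P\times F\to G$, $(p,h)\mapsto L_ph$, is sc-smooth.
\end{lemma}

\begin{proof}
We may assume that $P$ is a convex, relatively open subset of a half-space in $\R^\nu$. By (b) and density, each $\partial^\alpha_pL_p$ extends to an operator $F_{m+|\alpha|}\to G_m$, and these operators are bounded locally uniformly in $p$. By (a) they depend continuously on $p$ when applied to elements of a dense subspace. Hence $(p,h)\mapsto\partial^\alpha_pL_ph$ is continuous as a map $P\times F_{m+|\alpha|}\to G_m$. In particular $L$ is sc$^0$.

Write $\partial_\xi$ for the derivative in the direction $\xi\in\R^\nu$. The identity $L_{p+\xi}h-L_ph=\int_0^1\partial_\xi L_{p+\sigma\xi}h\,d\sigma$ in $G_0$ extends from $\mathcal D$ to $F_1$. For $h,\eta\in F_1$ it gives
\[
L_{p+\xi}(h+\eta)-L_ph-L_p\eta-\partial_\xi L_ph
=\int_0^1\big[\partial_\xi L_{p+\sigma\xi}(h+\eta)-\partial_\xi L_ph\big]\,d\sigma .
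\]
By the continuity just proved, the right side is $o(|\xi|)$ in $G_0$ as $(\xi,\eta)\to0$ in $\R^\nu\times F_1$. Thus $L$ is sc$^1$, and its tangent map is
\[
\big((p,\xi),(h,\eta)\big)\mapsto\big(L_ph,\ L_p\eta+\partial_\xi L_ph\big).
\]
This is a family of linear operators $F^1\oplus F\to G^1\oplus G$ parametrized by $P\times\R^\nu$, where the superscript raises the index by one. It again satisfies (a) and (b), with the dense subspace $\mathcal D\oplus\mathcal D$. By induction on $j$, every family satisfying (a) and (b) is sc$^j$.
\end{proof}

\subsection{Operators on a Long Neck}
Put $S^1=\R/\mathbb Z$. Fix $n\ge1$ and weights $0<\delta_0<\delta_1<\cdots$. A map is of class $H^{l,\delta}$ if its derivatives up to order $l$, multiplied by $e^{\delta|s|}$, lie in $L^2$. Let $E$ be the sc-Hilbert space of pairs $h=(h^+,h^-)$, $h^\pm:\R^\pm\times S^1\to\R^n$, whose level $m$ consists of the pairs of class $H^{3+m,\delta_m}$. Let $\varphi(r)=e^{1/r}-e$, and put $R_0=\varphi(1/4)>50$.

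\begin{definition}
A {\bf space of gluing parameters} is a finite-dimensional manifold $P$, possibly with boundary, together with an open subset $\dot P$ and smooth maps $R:\dot P\to(R_0,\infty)$ and $\theta:\dot P\to S^1$. As $p\in\dot P$ approaches a point of $P\setminus\dot P$, we require that $R\to\infty$ and that, in local coordinates on $P$, each derivative of positive order of $R$ and of $\theta$ is $O(R^2)$.
\end{definition}

We need two examples.
\begin{itemize}
\item[(N)] $P=\B=\{a\in\mathbb C: |a|<1/4\}$ and $\dot P=\B\setminus\{0\}$, with $a=|a|e^{2\pi i\theta}$ and $R=\varphi(|a|)$.
\item[(O)] For fixed $T>0$, the space $P$ consists of all $(r,\Delta,\theta)\in[0,1)\times\R\times S^1$ such that either $r=0$, or $r>0$ and
\[
R:=(\varphi(r)+\Delta)/T>R_0 .
\]
Here $\dot P=\{r>0\}$.
\end{itemize}
Write $r=|a|$ in (N). In both examples $R$ is comparable to $e^{1/r}$ near a point of $P\setminus\dot P$. Each derivative of $R$ or $\theta$ is bounded there by a constant times $r^{-j}e^{1/r}$ for some $j$, and so is $O(R^2)$.

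A {\bf cut-off model} is a smooth function $\beta:\R\to[0,1]$ with $\beta=1$ on $(-\infty,-1]$, $\beta'<0$ on $(-1,1)$, and $\beta(s)+\beta(-s)=1$. Independently of $\beta$, fix a smooth function $\chi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[3,\infty)$.

For $p\in\dot P$ let $Z_p=[0,R]\times S^1$. This cylinder carries the coordinates $(s,t)$ and $(s',t')=(s-R,t-\theta)$. The {\bf gluing} map $\oplus_p:E\to H^3(Z_p,\R^n)$ and the {\bf cutting} map $\cut_p:H^3(Z_p,\R^n)\to E$ are
\begin{align*}
(\oplus_ph)(s,t)&=\beta(s-R/2)\,h^+(s,t)+\beta(-s'-R/2)\,h^-(s',t'),\\
(\cut_pw)^+(s,t)&=\chi(s-R/2)\,w(s,t),\\
(\cut_pw)^-(s',t')&=\chi(-s'-R/2)\,w(s'+R,t'+\theta),
\end{align*}
where the last two maps are extended by zero. Since $\chi\beta=\beta$, for every cut-off model we have
\begin{equation}\label{inverse}
\oplus_p\circ\cut_p=Id .
\end{equation}
The support of $\cut_pw$ is compact, locally uniformly in $p\in\dot P$. This gives the following elementary fact.
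\begin{itemize}
\item[($*$)] If $g_x(s,t)$ is smooth in $(s,t)\in\R\times S^1$ and in a finite-dimensional parameter $x$ jointly, then $(p,x)\mapsto\cut_pg_x$, $p\in\dot P$, is smooth into every $E_m$.
\end{itemize}

For $p\in\dot P$ and $h\in E$ define
\[
\pi_ph=\cut_p(\oplus_ph),\qquad v_ph=(\oplus_ph)(R/2,0)\in\R^n,\qquad \kappa_ph=\cut_p(v_ph).
\]
In the last formula the vector $v_ph$ is regarded as a constant map. For $p\notin\dot P$ put $\pi_p=Id$, $v_p=0$ and $\kappa_p=0$.

\begin{proposition}\label{neck}
For every space of gluing parameters, the maps $\pi,\kappa:P\times E\to E$ and $v:P\times E\to\R^n$ are sc-smooth.
\end{proposition}

\begin{proof}
Since $v_ph=(\kappa_ph)^+(0,0)$, it suffices to treat $L=\pi-Id$ and $L=\kappa$. We apply Lemma \ref{linear}, with $\mathcal D$ the space of smooth pairs with compact support.

For $p\in\dot P$ the component $(L_ph)^+(s,t)$ is a sum of terms of the following types, where $f$ is smooth and bounded with all its derivatives:
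\[
\begin{array}{cll}
\text{(I)}& f(s-R/2)\,h^+(s,t), & \operatorname{supp}f\subset[-1,\infty),\\[2pt]
\text{(II)}& f(s-R/2)\,h^-(s-R,t-\theta), & \operatorname{supp}f\subset[-1,3],\\[2pt]
\text{(III)}& f(s-R/2)\,h^+(R/2,0)\ \text{ or }\ f(s-R/2)\,h^-(-R/2,-\theta),\ & \operatorname{supp}f\subset(-\infty,3].
\end{array}
\]
Indeed, $\pi-Id$ contributes (I) with $f=\beta-1$ and (II) with $f=\chi(1-\beta)$, while $\kappa$ contributes both terms (III) with $f=\chi/2$. The component $(L_ph)^-$ has the same form with the half-cylinders exchanged, and it is estimated in the same way.

These terms involve $h$ only on the region $|s|\ge R/2-3$. So, for $h\in\mathcal D$, the map $p\mapsto L_ph$ vanishes near $P\setminus\dot P$. On $\dot P$ it is smooth in $(p,s,t)$, with locally uniformly compact support. This proves (a).

Let $\norm{h}_{l,\delta,R}$ be the $H^{l,\delta}$-norm of $h$ over the region $|s|\ge R/2-3$, and let $\lesssim$ denote inequality up to a constant independent of $R$, $\theta$ and $h$. For $l\ge2$ and $\delta>0$, a term of any of the three types has $H^{l,\delta}$-norm $\lesssim\norm{h}_{l,\delta,R}$:
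\begin{itemize}
\item For (I) this is the Leibniz rule.
\item For (II) we also use that the weights $e^{\delta s}$ and $e^{\delta|s-R|}$ differ by at most the factor $e^{6\delta}$ on the support.
\item For (III), the function $f(s-R/2)$ has norm $\lesssim e^{\delta R/2}$ because $\delta>0$. The Sobolev inequality on $|s\mp R/2|\le1$ gives $|h^\pm(\pm R/2,t)|\lesssim e^{-\delta R/2}\norm{h}_{l,\delta,R}$.
\end{itemize}
In particular $L_p$ is bounded on $E_0$.

A derivative with respect to $R$ or $\theta$ falls on $f$ or on $h$, and it preserves each type. So if $D$ is a partial derivative of order $j\ge0$ in $(R,\theta)$, then $DL_ph$ is a sum of such terms with $h$ replaced by its derivatives of order at most $j$. Hence, for $h\in\mathcal D$,
\begin{equation}\label{estimate}
\norm{DL_ph}_m\lesssim\norm{h}_{3+m+j,\,\delta_m,\,R}\lesssim e^{-(\delta_{m+j}-\delta_m)R/2}\,\norm{h}_{m+j}.
\end{equation}
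The case $j=0$ is (b) for $\alpha=0$. For $\alpha\neq0$, the chain rule expresses $\partial_p^\alpha L_ph$ as a sum of terms $DL_ph$ with $1\le j\le|\alpha|$, whose coefficients are locally $O(R^{2|\alpha|})$. Since $\delta_{m+j}>\delta_m$, the exponential in \eqref{estimate} absorbs these coefficients. At points of $P\setminus\dot P$ all derivatives vanish. This proves (b).
\end{proof}

\section{Nodal Case}\label{S2}

Fix holomorphic polar coordinates on a nodal disk pair. They identify the punctured disks with $\R^\pm\times S^1$, and the glued surfaces with the cylinders $Z_a$ of example (N). A pair of maps with common nodal value $b\in\R^n$ is written $b+h$ with $h\in E$. Following \cite{FH2}, put
\[
X=(\{0\}\times\R^n\times E)\ \sqcup\ \dot X,\qquad \dot X=\coprod_{a\in\B\setminus\{0\}}H^3(Z_a,\R^n).
\]
Define $\oplus:\B\times\R^n\times E\to X$ to be the identity for $a=0$, and $\oplus(a,b,h)=b+\oplus_ah$ for $a\ne0$.

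\begin{theorem}[{\cite[Theorem 2.2]{FH2}}]\label{nodal}
The map $\oplus$ is an imprinting, and it has a coretraction which is defined on all of $X$ and preserves $a$. The M-polyfold structure on $X$ does not depend on $\beta$.
\end{theorem}

\begin{proof}
Let $f$ be the identity for $a=0$. For $w\in H^3(Z_a,\R^n)$ put
\[
f(w)=\big(a,\ w_*,\ \cut_a(w-w_*)\big),\qquad w_*=w(R/2,0).
\]
Then $\oplus\circ f=Id$ by \eqref{inverse}, and for all $a\in\B$
\[
f\circ\oplus(a,b,h)=(a,\ b+v_ah,\ \pi_ah-\kappa_ah).
\]
This is sc-smooth by Proposition \ref{neck}. So $f$ is a coretraction, and it embeds $X$ in a metrizable space.

The map $f$ does not involve $\beta$. If $\oplus'$ comes from another cut-off model, the identity from the first structure to the second is therefore the sc-smooth map $\oplus'\circ f$. The same holds with the roles exchanged.
\end{proof}

\section{Periodic Orbit Case}\label{S3}

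\subsection{The Basic Results}

\subsubsection{The Spaces}
Fix a {\bf periodic orbit} in $\R^N$, given by a smooth embedding $\gamma:S^1\to\R^N$, a period $T>0$ and a covering number $k\ge1$. From now on $n=1+N$, and $P$ is the space of example (O). We again use fixed polar coordinates on the disk pair, which is now ordered.

A {\bf standard map} consists of an angle $\theta\in S^1$ and a pair
\begin{equation}\label{standard}
\begin{aligned}
q^x(s,t)&=\big(Ts+c^x,\ \gamma(kt+d)\big),\\
q^y(s',t')&=\big(Ts'+c^y,\ \gamma(k(t'+\theta)+d)\big),
\end{aligned}
\end{equation}
where $c^x,c^y\in\R$ and $d\in S^1$. In \cite{FH2} standard maps are described by $c^x$, $c^y$ and two decorations. If the angular coordinates belonging to these decorations are $t+\alpha$ and $t'+\alpha'$, that description gives \eqref{standard} with $\theta=\alpha'-\alpha$ and $d=k\alpha$. The map $(\alpha,\alpha')\mapsto(\theta,d)$ is a $k$-fold covering. Hence $(c^x,c^y,\theta,d)$ are global smooth coordinates on the manifold of standard maps of \cite{FH2}.

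A {\bf broken map} consists of $\theta$ and a pair $(u^x,u^y)=(q^x+h^+,q^y+h^-)$ with $h\in E$. The decomposition is unique, since $h$ decays and $\gamma$ is injective. The broken maps carry the product structure of $\R^2\times S^1\times S^1\times E$.

Let $\V$ consist of the pairs formed by a number $r\in[0,1)$ and a broken map, such that either $r=0$ or $\varphi(r)+c^y-c^x>TR_0$. In the coordinates
\[
p=(r,\ c^y-c^x,\ \theta),\qquad \lambda=(c^x,d)\in\Lambda:=\R\times S^1,
\]
we have $\V=P\times\Lambda\times E$. Its boundary $\partial\V=\{r=0\}$ is the space of broken maps. The set to be given an M-polyfold structure is
\[
Y=\partial\V\sqcup\X,\qquad \X=(0,1)\times\dot X .
\]
Let $\bar r:Y\to[0,1)$ extract $r$. The map $p\mapsto(r,a)$ with $a=\varphi^{-1}(R)e^{2\pi i\theta}$ is a diffeomorphism $\dot P\to(0,1)\times(\B\setminus\{0\})$, and $Z_p=Z_a$. We may therefore write the points of $\X$ as $(p,w)$, with $p\in\dot P$ and $w\in H^3(Z_p,\R^n)$.

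\subsubsection{The Gluing Map and the Theorems}
The map $\glue:\V\to Y$ of \cite[Definition 3.19]{FH2} is the identity on $\partial\V$. For $r>0$ it applies the formula for $\oplus_p$ to $u^x$ and the translate $u^y+(\varphi(r),0)$. For $\lambda=(c,d)$ put
\[
q_\lambda(s,t)=\big(Ts+c,\ \gamma(kt+d)\big).
\]
Since $TR=\varphi(r)+c^y-c^x$, both $q^x$ and $q^y+(\varphi(r),0)$ equal $q_\lambda$ on $Z_p$. Thus
\begin{equation}\label{glue}
\glue(p,\lambda,h)=(p,\ q_\lambda+\oplus_ph)\qquad\text{for } r>0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.20]{FH2}}]\label{main}
For every periodic orbit, weight sequence and cut-off model, the map $\glue$ is an imprinting, and the diagram
\[
\begin{CD}
\V @>\glue>> Y\\
@V r VV @VV \bar r V\\
[0,1) @= [0,1)
\end{CD}
\]
commutes. The resulting M-polyfold structure on $Y$ has the following properties.
\begin{itemize}
\item[(1)] The degeneracy index is $1$ on $\partial\V$ and $0$ on $\X$.
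\item[(2)] The structure is tame.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.22, Proposition 3.23]{FH2}}]\label{supp}
The following also holds.
\begin{itemize}
\item[(1)] The M-polyfold structure on $Y$ does not depend on $\beta$.
\item[(2)] The set $\X$ is open and dense in $Y$. Its induced topology and M-polyfold structure are those which it has as an open subset of $(0,1)\times X$.
\item[(3)] The set $\partial\V$ is a closed sub-M-polyfold of $Y$. Its induced topology and M-polyfold structure are those of the space of broken maps.
\end{itemize}
\end{theorem}

Both theorems are proved in Subsection \ref{proofs}.

\subsection{The Coretractions}
By \eqref{inverse} and \eqref{glue}, every $\lambda'\in\Lambda$ gives a preimage of a point $y=(p,w)\in\X$, namely
\[
S(y,\lambda')=\big(p,\ \lambda',\ \cut_p(w-q_{\lambda'})\big).
\]
In particular $\glue$ is surjective. Away from $r=0$ we may choose $\lambda'$ to be constant. Near $r=0$ we read it off from one value of $w$.

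The map $\iota:\Lambda\to\R^n$, $\iota(c,d)=(c,\gamma(d))$, is an embedding onto the orbit cylinder. Choose $\varepsilon>0$ so small that the nearest-point projection is well defined and smooth on the open $\varepsilon$-neighborhood $U$ of $\iota(\Lambda)$. This projection gives a smooth map $\Phi:U\to\Lambda$ with $\Phi\circ\iota=Id$. Define the {\bf midpoint map} $\mu:Y\to\R^n$ by
\[
\mu(p,w)=w(R/2,0)-(TR/2,0)\ \text{ on }\X,\qquad \mu(p,\lambda,h)=\iota(\lambda)\ \text{ on }\partial\V .
\]
On all of $\V$ we then have
\begin{equation}\label{mu}
\mu\circ\glue(p,\lambda,h)=\iota(\lambda)+v_ph .
\end{equation}
By Proposition \ref{neck} this is sc-smooth. So $\mu$ is continuous, and $\W=\mu^{-1}(U)$ is an open neighborhood of $\partial\V$ in $Y$. The set $\X$ is open as well, because its preimage is $\{r>0\}$. Define $H:\X\to\V$ and $K:\W\to\V$ by
\[
H(y)=S(y,0),\qquad
K(y)=\begin{cases}S\big(y,\Phi(\mu(y))\big), & y\in\W\cap\X,\\ y, & y\in\partial\V.\end{cases}
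\]
These maps preserve $p$. Neither they nor their domains depend on $\beta$.

\begin{proposition}\label{coret}
The maps $H$ and $K$ are coretractions for $\glue$.
\end{proposition}

\begin{proof}
Both are right inverses of $\glue$. For $r>0$, the compositions $H\circ\glue$ and $K\circ\glue$ have the form
\begin{equation}\label{tau}
(p,\lambda,h)\mapsto\big(p,\ \lambda',\ \pi_ph+\cut_p(q_\lambda-q_{\lambda'})\big),
\end{equation}
with $\lambda'=0$ and $\lambda'=\Phi(\iota(\lambda)+v_ph)$ respectively. By Proposition \ref{neck} and $(*)$, both are sc-smooth where $r>0$.

It remains to consider $K\circ\glue$ on the open set $\{|v_ph|<\varepsilon\}$, which contains $\partial\V$. For $\lambda\in\Lambda$ and $z\in\R^n$ with $|z|<\varepsilon$, the difference
\[
\Gamma(\lambda,z,t)=q_\lambda(s,t)-q_{\Phi(\iota(\lambda)+z)}(s,t)
\]
does not depend on $s$. It is smooth, and it vanishes for $z=0$. Hence
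\[
\Gamma(\lambda,z,t)=B(\lambda,z,t)\,z,\qquad B(\lambda,z,t)=\int_0^1D_z\Gamma(\lambda,\sigma z,t)\,d\sigma,
\]
with a smooth matrix-valued function $B$. Let $\mathsf B(\theta,\lambda,z)$ be the operator on $E$ which multiplies the first component by $B(\lambda,z,t)$ and the second by $B(\lambda,z,t'+\theta)$. These multipliers depend smoothly on $(\theta,\lambda,z)$ in every $C^l(S^1)$. So $(\theta,\lambda,z,\eta)\mapsto\mathsf B(\theta,\lambda,z)\eta$ is classically smooth on every level, and therefore sc-smooth.

Since $\cut_p\Gamma(\lambda,z,\cdot)=\mathsf B(\theta,\lambda,z)\,\cut_pz$, formula \eqref{tau} becomes
\begin{equation}\label{key}
K\circ\glue(p,\lambda,h)=\Big(p,\ \ \Phi\big(\iota(\lambda)+v_ph\big),\ \ \pi_ph+\mathsf B(\theta,\lambda,v_ph)\,\kappa_ph\Big).
\end{equation}
This also holds for $r=0$, where both sides equal $(p,\lambda,h)$. The angle $\theta$ is a smooth function on all of $P$. So the right side is sc-smooth by Proposition \ref{neck} and the chain rule.
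\end{proof}

\subsection{Proofs of the Basic Results}\label{proofs}

\subsubsection{Proof of Theorem \ref{main}}
The diagram commutes by definition, and the domains of $H$ and $K$ cover $Y$. To see that $\glue$ is an imprinting, it remains to prove that $Y$ is metrizable.

By Subsection \ref{imp}, the open sets $\X$ and $\W$ are homeomorphic to subsets of the separable metrizable space $\V$. So they are metrizable, and $Y$ is second countable. The function $\rho(y)=\operatorname{dist}(\mu(y),\iota(\Lambda))$ is continuous and vanishes on $\partial\V$. The sets
\[
\{\rho\le2\varepsilon/3\}\subset\W\qquad\text{and}\qquad\{\rho\ge\varepsilon/3\}\subset\X
\]
are closed in $Y$, and their interiors cover $Y$. Thus every point has a closed metrizable neighborhood. It follows that points are closed and that every point has a basis of closed neighborhoods. By Urysohn's theorem, $Y$ is metrizable.

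The charts of $Y$ come from the retractions $\tau=H\circ\glue$ and $\tau=K\circ\glue$. We use product coordinates on $\V$ with values in $C=[0,\infty)\times\R^4\times E$, the first coordinate being $r$. Each $\tau$ preserves $r$, so $d_C\circ\tau=d_C$. At a smooth point $z$ of the image $O$, the operator $D\tau(z)$ is an sc-projection onto $T_zO$. Its kernel is an sc-complement of $T_zO$, and it lies in $\ker dr$ because $dr\circ D\tau(z)=dr$. So the retractions are tame, which proves (2). The degeneracy index of $Y$ is therefore $d_C$, which proves (1). \qed

\subsubsection{Proof of Theorem \ref{supp}}
(1) The same maps $H$ and $K$ are coretractions for every cut-off model. Let $\glue'$ come from a second model. The identity from the first structure to the second equals $\glue'\circ H$ on $\X$ and $\glue'\circ K$ on $\W$, so it is sc-smooth. The same holds with the roles exchanged.

\smallskip
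(2) The set $\X$ is open and dense because $\{r>0\}$ is open and dense in $\V$. Let $p\in\dot P$ correspond to $(r,a)$. By \eqref{inverse},
\begin{align*}
\glue(p,\lambda,h)&=\big(r,\ \oplus(a,0,h+\cut_pq_\lambda)\big),\\
H\big(r,\oplus(a,b,h)\big)&=\big(p,\ 0,\ \pi_ph+\cut_p(b-q_0)\big).
\end{align*}
By $(*)$ and the first formula, the identity from $\X\subset Y$ to $\X\subset(0,1)\times X$ is sc-smooth. By $(*)$, Proposition \ref{neck} and the second formula, so is its inverse $\glue\circ H$.

\smallskip
(3) The set $\partial\V$ is the complement of $\X$, so it is closed. Let $\mathrm{pr}:\V\to\partial\V$ replace $r$ by $0$. Then $\glue\circ\mathrm{pr}\circ K$ is an sc-smooth retraction of $\W$ onto $\partial\V$, so $\partial\V$ is a sub-M-polyfold. The restrictions of $\glue$ and $K$ to $\partial\V$ are the identity maps between the given structure and the induced one. Both are sc-smooth. \qed

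\end{document}
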